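# A short proof of the (ℓ,p)-Jones–Wenzl theorem via complex roots of unity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Martin and Spencer, and independently Sutton, Tubbenhauer, Wedrich and Zhu, showed that an explicit idempotent of the generic Temperley–Lieb algebra can be specialised to a field of mixed characteristic $(\ell,p)$, where it generates the projective cover of the trivial module. Their proofs take modular decomposition numbers or tilting characters as input. We prove the theorem, for every field and every parameter, from the classical properties of Jones–Wenzl projectors alone. Both integrality and primitivity reduce to short calculations at complex roots of unity.

## 1. The theorem

### Statement

Let $K=\mathbb Q(\delta)$ and write $\delta=q+q^{-1}$. We use the following elements of $\mathbb Z[\delta]$, where $\Phi_N$ is the $N$th cyclotomic polynomial:
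$$[x]=\frac{q^x-q^{-x}}{q-q^{-1}},\qquad c_x=q^x+q^{-x},\qquad \Theta_N=q^{-\varphi(N)}\Phi_N(q^2)\quad(N\ge2).$$
For $x\geq 1$, the Chebyshev polynomial $[x]$ has only simple complex roots, and it factors into monic polynomials as
$$[x]=\prod_{N\mid x,\ N\ge 2}\Theta_N. \tag{1}$$

For a commutative $\mathbb Z[\delta]$-algebra $A$, let $\mathrm{TL}_n(A)$ be the Temperley–Lieb algebra with loop value $\delta$. Coefficients always refer to the diagram basis. In the Temperley–Lieb category, $*$ is the reflection exchanging source and target, $\cup_m\colon 0\to 2m$ consists of $m$ nested cups, and $\mathrm{JW}_j\in \mathrm{TL}_j(K)$ is the Jones–Wenzl projector.

Fix a field $k$ and an element $\bar\delta\in k$. Let $\mathfrak m$ be the kernel of the map $\mathbb Z[\delta]\to k$, $\delta\mapsto\bar\delta$, and let $\ell$ be the least positive integer with $[\ell]\in\mathfrak m$. Put
$$\mathcal L=\{\ell,\ \ell p,\ \ell p^2,\dots\}\quad\text{if }\operatorname{char}k=p>0.$$
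Put $\mathcal L=\{\ell\}$ in characteristic zero. In any characteristic, put $\mathcal L=\emptyset$ if $\ell$ does not exist.

Expand $n+1$ in the mixed-radix system with place values $\{1\}\cup\mathcal L$, and list the nonzero terms (digit times place value):
$$n+1=m_0+m_1+\dots+m_r,\qquad m_0>m_1>\dots>m_r.$$
For $1\le s\le r$, let $M_s$ be the least element of $\mathcal L$ greater than $m_s$. Then
$$M_s\text{ divides }m_0,\dots,m_{s-1},\qquad m_s+\dots+m_r<M_s. \tag{2}$$
In particular, the $2^r$ numbers $m_0\pm m_1\pm\dots\pm m_r$ are positive and distinct. Let $I_n=\{m_0\pm m_1\pm\dots\pm m_r-1\}$.

The *$(\ell,p)$-Jones–Wenzl element* of [MS] is
$$E_n=\sum_{j\in I_n}\lambda_n^j\;p_n^j\,\mathrm{JW}_j\,(p_n^j)^*\in\mathrm{TL}_n(K).$$
If $r=0$, then $p_n^n=1_n$ and $\lambda_n^n=1$. Otherwise put $m=m_r$ and $f=n-m$, and for $i\in I_f$ define
$$\begin{aligned}
p_n^{i+m}&=p_f^i\otimes 1_m, & \lambda_n^{i+m}&=\lambda_f^i,\\
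p_n^{i-m}&=(p_f^i\,\mathrm{JW}_i\otimes1_m)(1_{i-m}\otimes\cup_m), & \lambda_n^{i-m}&=\frac{[i+1-m]}{[i+1]}\lambda_f^i .
\end{aligned}\tag{3}$$

**Theorem.**

(a) *$E_n$ is an idempotent, and its coefficients lie in the subring*
$$R=\mathbb Z[\delta]\big[\Theta_N^{-1}:N\geq 2,\ N\notin\mathcal L\big]$$
*of $\mathbb Z[\delta]_{\mathfrak m}$.*

(b) *Its image $\bar E_n\in\mathrm{TL}_n(k)$ is a primitive idempotent, and $\mathrm{TL}_n(k)\bar E_n$ is the projective cover of the trivial module.*

### Previous proofs

Goodman and Wenzl [GW] treated roots of unity in characteristic zero. Burrull, Libedinsky and Sentinelli [BLS] introduced the recursion (3) in the case $\ell=p$. Their proof uses the $p$-canonical basis in type $\tilde A_1$.

The general theorem is due to Martin and Spencer [MS] and, independently, to Sutton, Tubbenhauer, Wedrich and Zhu [STWZ]. The proof in [MS] uses Spencer's determination of the modular decomposition numbers [S], the existence criterion for $\mathrm{JW}_n$ over $k$, induction of cell modules, and idempotent lifting over a complete local ring. The proof in [STWZ] uses the characters of quantum $\mathrm{SL}_2$ tilting modules. The introduction of [STWZ] notes that these two proofs and that of [BLS] all need equivalent non-trivial numerical data.

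For $\bar\delta=2$ and $p>2$, Ormeño Bastías and Ryom-Hansen [OR] gave another construction, using seminormal forms and integral KLR algebras.

### What is new

The contribution is the proof. It needs no multiplicity formula, quantum group, Soergel or KLR theory, completion, or idempotent lifting. To my knowledge it is the first proof of the general theorem that does not take the multiplicities as input. Instead they follow from it (Section 5). There are two ideas.

1. The denominators of $E_n$ are products of the monic polynomials $\Theta_N$. So integrality only asks that $E_n$ have no pole at the *complex* roots of $\Theta_L$ for $L\in\mathcal L$. This can be checked one $L$ at a time.
2. A partial trace shows that the eigenvalues of an integral endomorphism of $E_n$ are congruent in pairs modulo the various $\Theta_L$. All these $\Theta_L$ vanish in $k$, which forces all the eigenvalues to coincide there. This gives primitivity.

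The tools in Sections 2 and 3 are classical, and we prove them so that no work is hidden in citations. Path idempotents and their behaviour at critical lines go back to Wenzl and to [GW]. The element $F_n$ is the central element of [RS, Appendix A]. Cyclotomic factors of quantum numbers were used for related purposes by Hazi [H], for the existence of two-coloured Jones–Wenzl projectors, and by Fiebig [F], for tilting modules over local rings.

## 2. Path idempotents

Write $T_n=\mathrm{TL}_n(K)$, with its usual generators $u_i$, and embed $T_n$ in $T_{n+1}$ by $a\mapsto a\otimes 1$. Closing the last strand gives a $T_n$-bimodule map $\tau\colon T_{n+1}\to T_n$. It is defined over $\mathbb Z[\delta]$, and $\tau(u_n)=1$.

Put $J_x=\mathrm{JW}_{x-1}$. The only results about Temperley–Lieb algebras that we quote are the following textbook facts [W, KL].

**(J1)** $J_x=J_x^*$ has identity coefficient $1$ and is killed by all caps and cups. Consequently $J_xJ_y=J_yJ_x=J_y$ for $x\le y$. Also, $J_x\operatorname{Hom}(y-1,x-1)J_y$ is $KJ_x$ if $x=y$ and is $0$ otherwise.

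**(J2)** With the term containing $u_{x-1}$ omitted for $x=1$,
$$J_x\otimes1=J_{x+1}+\frac{[x-1]}{[x]}J_xu_{x-1}J_x,\qquad \tau(J_{x+1})=\frac{[x+1]}{[x]}J_x .$$

A *path* of length $n$ is a word of $n$ signs which, read as a walk with steps $\pm1$ starting at height $1$, stays positive. Its *end* is its final height.

For a path $\pi$ of length $n$ with end $x$, we define $h_\pi\in\operatorname{Hom}(x-1,n)$ and $\lambda_\pi\in K^\times$. Both equal $1$ for the empty path, and
$$\begin{aligned}
h_{\pi+^m}&=(h_\pi\otimes1_m)J_{x+m}, & \lambda_{\pi+^m}&=\lambda_\pi,\\
h_{\pi-^m}&=(h_\pi\otimes1_m)(1_{x-1-m}\otimes\cup_m), & \lambda_{\pi-^m}&=\frac{[x-m]}{[x]}\lambda_\pi .
\end{aligned}\tag{4}$$
The case $m=1$ is the definition, and the general case follows by iteration and (J1). Set $e_\pi=\lambda_\pi h_\pi h_\pi^*$. For a word that is not a path, set $e_\pi=0$.

**Lemma 1.** *Let $\pi,\rho$ be paths of length $n$, and let $x$ be the end of $\pi$.*

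1. *$e_\pi T_ne_\pi=Ke_\pi$, and $e_\pi T_ne_\rho=0$ if $\pi$ and $\rho$ have different ends.*
2. *$e_\pi=e_{\pi+}+e_{\pi-}$. The elements $e_\rho$ are nonzero orthogonal idempotents with sum $1$.*
3. *$\tau(e_{\pi\pm})=\dfrac{[x\pm1]}{[x]}e_\pi$.*

*Proof.* Induction on the length gives
$$h_\pi J_x=h_\pi,\qquad h_\pi^*h_\pi=\lambda_\pi^{-1}J_x.$$
Each step uses (J1). A down step also uses $h_{\pi-}^*h_{\pi-}=\tau(h_\pi^*h_\pi)$ and (J2). So $e_\pi$ is a nonzero idempotent, and (J1) gives part 1.

Multiply the first identity of (J2) by $\lambda_\pi h_\pi\otimes 1$ on the left and by $h_\pi^*\otimes1$ on the right. This gives $e_\pi=e_{\pi+}+e_{\pi-}$. The two summands are orthogonal by part 1, so part 2 follows by induction.

Part 3 for $\pi+$ follows from (J2). For $\pi-$, subtract this from $\tau(e_\pi\otimes1)=\delta e_\pi$. ∎

Let
$$P_n=\{+^{m_0-1}\epsilon_1^{m_1}\cdots\epsilon_r^{m_r}:\ \epsilon_1,\dots,\epsilon_r\in\{+,-\}\}.$$
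By (2), these words are paths with distinct ends. If $\pi\in P_n$ ends at $j+1$, then comparing (3) with (4) gives $h_\pi=p_n^j\mathrm{JW}_j$ and $\lambda_\pi=\lambda_n^j$. Hence
$$E_n=\sum_{\pi\in P_n}e_\pi, \tag{5}$$
and $E_n$ is an idempotent.

We will use the immediate identities
$$\delta c_x=c_{x+1}+c_{x-1},\qquad c_{x+y}-c_{x-y}=(\delta^2-4)[x][y]. \tag{6}$$

**Lemma 2.** *The element $F_n=\sum_\pi c_{\operatorname{end}(\pi)}e_\pi$, summed over all paths of length $n$, has coefficients in $\mathbb Z[\delta]$.*

*Proof.* We have $F_0=c_1$ and $F_1=c_2$. So it suffices to show that, for $n\geq 1$ and $u=u_n$,
$$F_{n+1}-\delta F_n+F_{n-1}=\delta uF_{n-1}-uF_n-F_nu. \tag{7}$$
Let $\pi$ be a path of length $n-1$ with end $x$. For a sign $\epsilon=\pm1$, write $\bar\epsilon=-\epsilon$.

The element $e_\pi u=ue_\pi=e_\pi\otimes\cup_1\cup_1^*$ factors through $J_x$, so $e_{\pi\epsilon\epsilon}$ kills it on both sides. Thus $e_{\pi\epsilon}ue_{\pi\epsilon}$ is a scalar multiple of $e_{\pi\epsilon\bar\epsilon}$. Applying $\tau$ determines the scalar:
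$$[x]\,e_{\pi\epsilon}ue_{\pi\epsilon}=[x+\epsilon]\,e_{\pi\epsilon\bar\epsilon}. \tag{8}$$

Now multiply (7) by $e_\pi$ and use (6). The left side becomes
$$\sum_\epsilon(2c_x-\delta c_{x+\epsilon})\,e_{\pi\epsilon\bar\epsilon}=(4-\delta^2)\sum_\epsilon\epsilon\,[x+\epsilon]\,e_{\pi\epsilon\bar\epsilon}.$$
The right side becomes
$$\sum_{\epsilon,\eta}(\delta c_x-c_{x+\epsilon}-c_{x+\eta})\,e_{\pi\epsilon}ue_{\pi\eta}=(4-\delta^2)\sum_\epsilon\epsilon\,[x]\,e_{\pi\epsilon}ue_{\pi\epsilon}.$$
These agree by (8). Summing over $\pi$ proves (7). ∎

## 3. At one complex root of unity

Fix $L\ge2$ and a complex root $z$ of $\Theta_L$. Thus $z=\zeta+\zeta^{-1}$, where $\zeta^2$ has order $L$. We have $z\ne\pm2$. For $x\ne0$, the polynomial $[x]$ has a simple zero at $z$ if $L\mid x$, and no zero there otherwise.

Let $\mathcal O\subset K$ be the ring of rational functions with no pole at $z$. Call a morphism *regular* if its coefficients lie in $\mathcal O$. Regularity is preserved by sums, composition, $\otimes$, $*$ and $\tau$.

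Let $Z_n(y,M)$ be the sum of the $e_\pi$ over all paths of length $n$ whose end is congruent to $\pm y$ modulo $2M$.

**Lemma 3.** *If $M\mid L$, then $Z_n(y,M)$ is regular.*

*Proof.* The ends of paths of length $n$ all have the same parity. Let $X$ be the set of those congruent to $\pm y$ modulo $2M$, and let $X'$ be the set of the others. For $x\in X$ and $x'\in X'$, neither of the integers $(x\pm x')/2$ is divisible by $M$, so neither is divisible by $L$. Hence
$$c_x-c_{x'}=(\delta^2-4)\Big[\frac{x+x'}2\Big]\Big[\frac{x-x'}2\Big]$$
is a unit of $\mathcal O$.

It follows that $\prod_{x\in X}(t-c_x)$ and $\prod_{x'\in X'}(t-c_{x'})$ are comaximal in $\mathcal O[t]$. Choose $g\in\mathcal O[t]$ congruent to $1$ modulo the first and to $0$ modulo the second. Then $Z_n(y,M)=g(F_n)$, which is regular by Lemma 2. ∎

We always use these idempotents in the same way. Let $\alpha$ be a path of length $n-d$ whose end $w$ is a multiple of $M$. Suppose that $|x|\le d\le M$ and $y\equiv w+x\pmod{2M}$. Then
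$$e_\alpha Z_n(y,M)=\sum_{\substack{\pi\text{ of length }n\text{ extending }\alpha\\ \operatorname{end}(\pi)=w\pm x}}e_\pi. \tag{9}$$
Indeed, an extension of $\alpha$ ends at some $w+x'$ with $|x'|\le M$. Since $w\equiv-w \pmod{2M}$, it occurs in $Z_n(y,M)$ exactly when $x'\equiv\pm x\pmod{2M}$. In the given range this means $x'=\pm x$.

Call a path *critical* if its end, and every height at which it changes direction, is a multiple of $L$.

**Lemma 4.** *If $\pi$ is critical, then $e_\pi$ is regular.*

*Proof.* We induct on the length $n$.

Suppose first that $\pi$ changes direction. Apply (4) to its maximal runs. This builds $e_\pi$ from diagrams, projectors $J_x$ and scalars $[x']/[x]$, where $x,x'\le n$ are positive multiples of $L$. The projectors $J_x=e_{+^{x-1}}$ are regular by induction. The scalars are regular because their numerators and denominators both have simple zeros at $z$.

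It remains to treat $\pi=+^n$, where $L\mid n+1$. If $n+1=L$, then the recursion (J2) for $e_\pi=J_L$ divides only by $[x]$ with $0<x<L$, so $e_\pi$ is regular. Otherwise take $\alpha=+^{n-L}$ and $x=d=M=L$ in (9):
$$e_\alpha Z_n(n+1,L)=e_\pi+e_{\alpha-^L}.$$
The left side is regular by induction and Lemma 3. The last term is zero if $n+1=2L$, and is otherwise regular by the previous paragraph. So $e_\pi$ is regular. ∎

## 4. Proof of the theorem

### Step 1. $\Theta_N$ vanishes in $k$ exactly when $N\in\mathcal L$

Choose $\bar q$ in an algebraic closure of $k$ with $\bar q+\bar q^{-1}=\bar\delta$. Then $\Theta_N(\bar\delta)=0$ if and only if $\Phi_N(\bar q^2)=0$. This never happens if $\bar q^2$ has infinite order, so suppose that its order is $o<\infty$.

In characteristic zero the condition says that $N=o$. In characteristic $p$ it says that $N=op^i$ for some $i\geq0$, because $\Phi_{ap^i}\equiv\Phi_a^{\varphi(p^i)}\pmod p$ whenever $p\nmid a$. By (1), $\ell$ is the least such $N\ge2$, if there is one. Hence the set of such $N\ge2$ is $\mathcal L$.

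In particular $R\subseteq\mathbb Z[\delta]_{\mathfrak m}$, so there is a homomorphism $R\to k$.

### Step 2. Integrality

Let $L\in\mathcal L$ and let $z$ be a complex root of $\Theta_L$. We show by induction on $n$ that $E_n$ is regular at $z$. There are three cases.

* **$n+1<L$.** The construction of $E_n$ divides only by $[x]$ with $0<x<L$.

* **$L\mid n+1$.** Then $L$ divides every $m_s$, so all paths in $P_n$ are critical. Apply Lemma 4 and (5).

* **Otherwise.** Then $m_0\ge L>m_r$, so $r\geq 1$ and $M=M_r$ divides $L$. Put $m=m_r$ and $f=n-m$. By (2), we have $m<M$, and each $\alpha\in P_f$ ends at a multiple $w$ of $M$ with $w+m\equiv n+1\pmod{2M}$. So (9), with $x=d=m$, gives $e_\alpha Z_n(n+1,M)=e_{\alpha+^m}+e_{\alpha-^m}$. Summing over $\alpha$ gives
$$E_n=E_f\,Z_n(n+1,M),$$
which is regular by induction and Lemma 3.

By (1), (3) and (J2), each coefficient of $E_n$ has the form $g/\prod_N\Theta_N^{a_N}$ with $g\in\mathbb Z[\delta]$. We have just shown that $\prod_{L\in\mathcal L}\Theta_L^{a_L}$ divides $g$ in $\mathbb C[\delta]$. Being monic, it also divides $g$ in $\mathbb Z[\delta]$. So the coefficient lies in $R$. This proves (a).

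### Step 3. All eigenvalues agree in $k$

We need one elementary observation.

> $(*)$ Let $A$ be $R$ or $\mathcal O$. If $b\in\mathrm{TL}_j(A)$ and $be=\beta e$ with $0\ne e\in T_j$ and $\beta\in K$, then $\beta\in A$.

Indeed, $\beta$ is a root of the characteristic polynomial of left multiplication by $b$, which is monic over $A$. The ring $A$ is integrally closed in $K$, being a localisation of $\mathbb Z[\delta]$.

Let $b\in E_n\mathrm{TL}_n(R)E_n$. The paths in $P_n$ have distinct ends, so Lemma 1 and $(*)$ give
$$b=\sum_{\pi\in P_n}b_\pi e_\pi,\qquad b_\pi\in R. \tag{10}$$

**Claim.** *All the $b_\pi$ have the same image in $k$.*

Let $\pi\in P_n$ and $1\le s\le r$. Let $\pi'$ be obtained from $\pi$ by reversing the signs $\epsilon_s,\dots,\epsilon_r$. These moves connect all of $P_n$, so it suffices to compare $b_\pi$ with $b_{\pi'}$.

Put $L=M_s$ and $d=m_s+\dots+m_r$, and let $z$ be any complex root of $\Theta_L$. Note that $R\subset\mathcal O$. Let $\alpha$ be the common initial segment of $\pi$ and $\pi'$ of length $n-d$, and let $w$ be its end. By (2), $\alpha$ is critical, and $\pi,\pi'$ end at $w+x,\ w-x$ respectively, with $0<|x|\le d<L$.

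By (9) and (10),
$$b\,e_\alpha Z_n(w+x,L)=b_\pi e_\pi+b_{\pi'}e_{\pi'}.$$
This element is regular by Lemmas 3 and 4. Close its last $d$ strands. By part 3 of Lemma 1, the result is $\gamma e_\alpha$, where
$$\gamma=\frac{b_\pi[w+x]+b_{\pi'}[w-x]}{[w]}.$$
Since $\gamma e_\alpha$ is regular, $(*)$ gives $\gamma\in\mathcal O$. Using $[w+x]+[w-x]=c_x[w]$, we obtain
$$(b_\pi-b_{\pi'})\,[w+x]=(\gamma-c_xb_{\pi'})\,[w].$$
At $z$, the polynomial $[w]$ vanishes and $[w+x]$ does not. So $b_\pi-b_{\pi'}$ vanishes at $z$.

This holds for every root of $\Theta_L$, which is monic with simple roots. Hence $b_\pi-b_{\pi'}\in\Theta_LR$. By Step 1, its image in $k$ is zero. This proves the claim.

### Step 4. The projective cover

Every term of $E_n$ other than $\mathrm{JW}_n$ factors through fewer than $n$ strands. So $\bar E_n$ acts as $1$ on the trivial module. In particular, $\mathrm{TL}_n(k)\bar E_n$ is a projective module that surjects onto the trivial module.

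For $b$ as in (10), the identity $\prod_{\pi\in P_n}(b-b_\pi E_n)=0$ holds in $\mathrm{TL}_n(R)$. Let $\beta\in k$ be the common image of the $b_\pi$. Passing to $k$ gives
$$(\bar b-\beta\bar E_n)^{2^r}=0 .$$
The elements $\bar b$ span the algebra $B=\bar E_n\mathrm{TL}_n(k)\bar E_n$, and they commute by (10). Therefore every element of $B$ is a scalar plus a nilpotent, and $B$ is local.

Thus $\bar E_n$ is primitive. The projective module $\mathrm{TL}_n(k)\bar E_n$ is then indecomposable, so it is the projective cover of the trivial module. This proves (b). ∎

**Example.** Take $\ell=p=2$ and $n=6$, so that $n+1=4+2+1$. The four paths in $P_6$ end at $7,5,3,1$, and we label the $b_\pi$ by these ends. Step 3 shows that $\Theta_2=\delta$ divides $b_7-b_5$ and $b_3-b_1$. It also shows that $\Theta_4=\delta^2-2$ divides $b_7-b_1$ and $b_5-b_3$. No complex number is a root of both polynomials. But both vanish at $\bar\delta=0$ in characteristic $2$, so all four eigenvalues agree there.

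## 5. The multiplicities as a consequence

The cell module $S_A(n,j)$ is the free $A$-module on the diagrams $j\to n$, modulo those with fewer than $j$ through-strands. We recover the known multiplicities (see [S]) that serve as input in [MS].

**Corollary.** *The trivial module has composition multiplicity $1$ in $S_k(n,j)$ if $j\in I_n$, and $0$ otherwise.*

*Proof.* By part (b) of the theorem, the multiplicity is the rank of $\bar E_n$ on $S_k(n,j)$. This equals the rank of $E_n$ on $S_K(n,j)$. Indeed, the ranks of $E_n$ and $1-E_n$ cannot rise under specialisation, and their sum is the same over both fields.

If $\pi$ ends at $x$, then $h_\pi$ and $\lambda_\pi h_\pi^*$ give inverse isomorphisms between $J_xS_K(x-1,j)$ and $e_\pi S_K(n,j)$. By (J1), the former has dimension $1$ if $x=j+1$ and dimension $0$ otherwise. Now apply (5). ∎
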